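\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ld}{\mathbin{\backslash}}
\newcommand{\rd}{\mathbin{/}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\PMV}{\mathsf{P\Psi MV}}
\newcommand{\Can}{\mathsf{CanIGMV}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\LGA}{\mathsf{LGA}}
\newcommand{\BA}{\mathsf{BA}}

\title[Perfect pseudo MV-algebras and their upper halves]
{Perfect pseudo MV-algebras, their upper halves, and kites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Botur and Kowalski that perfect
pseudo MV-algebras are generalised kites, and form a category equivalent to
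that of $\ell$-groups with an automorphism. The proof rests on two
identities, which allow homomorphisms to be extended from the upper half of a
perfect algebra. We then prove that varieties generated by kites are closed
under arbitrary intersections. The description of their lattice given by
Botur and Kowalski turns out to be false, and we supply a counterexample and
a corrected description.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The starting point of this article is the representation theorem of Botur,
Kowalski~\cite[Theorems~4 and~5]{BK}. It says that every perfect pseudo
MV-algebra is a \emph{generalised kite} $\cl K(\alg L,\lambda)$, built from an
$\ell$-group $\alg L$ and an automorphism $\lambda$, and that $\cl K$ is an
equivalence of categories. The commutative case goes back to Di Nola,
Lettieri~\cite{DL94}, and the case where the two negations coincide to Di
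Nola, Dvure\v{c}enskij, Tsinakis~\cite{DDT08}. Kites themselves come from
Dvure\v{c}enskij, Kowalski~\cite{DK14}.

The proof in~\cite{BK} writes down an isomorphism and verifies it by
calculations that pass back and forth between the algebra and the group,
reducing truncated products to untruncated ones. A second argument identifies
the homomorphisms. From these results it is then deduced that homomorphisms
extend from the upper half of a perfect algebra to the whole
of it~\cite[Lemma~7]{BK}.

In Section~\ref{sec:perfect} we reverse this order. The extension property
can be read off the identities $x y^\sim=(y\rd x)^\sim$ and
$y^-x=(x\ld y)^-$, with no group and no truncation in sight. Both the
representation and the equivalence follow from it formally. The only outside
result we need there is the characterisation of negative cones of
$\ell$-groups, on which~\cite{BK} also relies. In particular, we do not use
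the representation of arbitrary pseudo MV-algebras from
Dvure\v{c}enskij~\cite{Dvu02}. The idea that the lower half is a mirror image
of the upper one is well known in the commutative setting, under the name of
\emph{disconnected rotation} (see Jenei~\cite{Jen03} and Noguera, Esteva,
Gispert~\cite{NEG05}).

The remaining sections concern the results of~\cite{BK} on varieties, and the
representation theorem does not depend on them. Section~\ref{sec:kites} shows
that perfectly generated varieties correspond to varieties of negative cones
with an automorphism. It also shows that the characterisation of varieties
generated by kites in~\cite[Theorem~8]{BK} is false: it fails for the variety
generated by two kites, of dimensions $2$ and $3$.

In Section~\ref{sec:varieties} we prove that these varieties nevertheless form
a complete sublattice of the lattice of perfectly generated varieties. This
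is~\cite[Theorem~9]{BK}, whose original proof used the false
characterisation. We then describe the sublattice. A member of it is specified
by a sequence of varieties of $\ell$-groups, one for each dimension, rather
than by one variety and one dimension. As a consequence, the isomorphism
asserted in~\cite[Theorem~10]{BK} does not exist.

\section{Preliminaries}\label{sec:prel}

Our notation is mostly that of~\cite{BK}, whose results we cite by their
numbers in the arXiv version. The subvarieties of a variety $\cl V$ form the
lattice $\Lambda(\cl V)$, and $\Lambda^+(\cl V)$ consists of the nontrivial
ones. We let $0\in\mathbb N$, and write $\mathbb D$ for $\mathbb N$ ordered by
divisibility, so that $0$ is the top of $\mathbb D$.

All our varieties have lattice reducts, so J\'onsson's Lemma applies to them
(see Burris, Sankappanavar~\cite{BS81}): a subdirectly irreducible member of
the variety generated by a class $\cl C$ lies in $HSP_U(\cl C)$, and a
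subdirectly irreducible member of a finite join of varieties lies in one of
them.

\subsection{Pseudo MV-algebras}
An \emph{integral residuated lattice} is an algebra
$(A;\wedge,\vee,\cdot,\ld,\rd,1)$ consisting of a lattice with top $1$ and a
monoid with unit $1$, such that
$y\leq x\ld w\Leftrightarrow xy\leq w\Leftrightarrow x\leq w\rd y$.
A \emph{pseudo MV-algebra} has in addition a constant $0$ for the least
element, and satisfies
\begin{equation}\tag{\L uk}\label{luk}
x\rd(y\ld x)=x\vee y=(x\rd y)\ld x .
\end{equation}
Its negations are $x^-=0\rd x$ and $x^\sim=x\ld 0$. It is \emph{symmetric} if
they coincide, and an \emph{MV-algebra} if multiplication is commutative.

Setting $x=0$ in~\eqref{luk} shows that the negations are mutually inverse
order-reversing bijections. Residuation gives
\begin{equation}\label{negprod}
(xy)^-=y^-\rd x,\qquad (xy)^\sim=y\ld x^\sim ,
\end{equation}
and therefore
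\begin{equation}\label{mirror}
x\,y^\sim=(y\rd x)^\sim,\qquad y^-x=(x\ld y)^- .
\end{equation}
Thus all operations are term definable from $1$, the product and the
negations: the residuals by~\eqref{mirror}, the join by~\eqref{luk}, and the
rest by $x\wedge y=(x^-\vee y^-)^\sim$ and $0=1^-$.

We recall why $\sigma(x)=x^{\sim\sim}$ is an automorphism. It is an order
automorphism, so only the product needs checking. Both $xy=0$ and
$y\,\sigma(x)=0$ say that $y\leq x^\sim$. Hence, for every $w$,
$$
w\,\sigma(xy)=0\iff xyw=0\iff yw\,\sigma(x)=0\iff w\,\sigma(x)\sigma(y)=0 .
$$
So $\sigma(xy)^-=(\sigma(x)\sigma(y))^-$, and $\sigma(xy)=\sigma(x)\sigma(y)$.

\subsection{Negative cones and intervals of $\ell$-groups}
For an $\ell$-group $\alg L$ with unit $e$, let $L^-=\{x:x\leq e\}$ and
$L^+=\{x:x\geq e\}$. The \emph{negative cone} $\alg L^-$ is the integral
residuated lattice on $L^-$ with $x\ld y=x^{-1}y\wedge e$ and
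$y\rd x=yx^{-1}\wedge e$. The following is from Bahls, Cole, Galatos, Jipsen,
Tsinakis~\cite{BCGJT03}.

\begin{prop}\label{cones}
Up to isomorphism, the negative cones of $\ell$-groups are the integral
residuated lattices that satisfy~\eqref{luk} and have cancellative
multiplication. They form a variety $\Can$. The functor
$\alg L\mapsto\alg L^-$ is an equivalence from the variety $\LG$ of
$\ell$-groups to $\Can$, and it induces an isomorphism
$\Lambda(\LG)\cong\Lambda(\Can)$.
\end{prop}

We write $\ell$ for the inverse equivalence. Let $\LGA$ be the category of
pairs $(\alg L,\lambda)$, with $\alg L\in\LG$ and $\lambda$ an automorphism of
$\alg L$. Let $\CA$ be the category of pairs $(\alg M,\sigma)$, with
$\alg M\in\Can$ and $\sigma$ an automorphism of $\alg M$. In both, the arrows
are the homomorphisms commuting with the automorphisms. By
Proposition~\ref{cones}, restriction to the negative cone is an equivalence
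$\LGA\to\CA$. With $\sigma$ and $\sigma^{-1}$ as basic operations, $\CA$ is a
variety.

If $z\leq e$ in an $\ell$-group $\alg G$, the interval $[z,e]$ is closed under
the lattice operations and residuals of $\alg G^-$. With $0=z$ and the product
$x\odot y=xy\vee z$, it is a pseudo MV-algebra $\Gamma(\alg G,z)$. Indeed,
both bracketings of $x\odot y\odot w$ give $xyw\vee z$, while residuation
and~\eqref{luk} are inherited from $\alg G^-$. Here
\begin{equation}\label{gammaneg}
x^-=zx^{-1},\qquad x^\sim=x^{-1}z,\qquad \sigma(x)=z^{-1}xz .
\end{equation}

\section{Perfect pseudo MV-algebras}\label{sec:perfect}

\begin{defin}
A pseudo MV-algebra $\alg A$ is \emph{perfect} if it has a homomorphism $h$
onto the two-element Boolean algebra $\alg 2$ such that every element of
$J_{\alg A}=h^{-1}(0)$ lies below every element of $F_{\alg A}=h^{-1}(1)$.
\end{defin}

Each negation interchanges the \emph{upper half} $F_{\alg A}$ with the
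\emph{lower half} $J_{\alg A}$. It follows that
\begin{equation}\label{halves}
F_{\alg A}=\{x\vee x^-:x\in A\},\qquad
xy=0\ \text{ for all }x,y\in J_{\alg A},
\end{equation}
the latter because $y\leq x^\sim$. In particular, $h$ is unique, and
homomorphisms between perfect algebras preserve upper halves. The set
$F_{\alg A}$ is closed under $\sigma^{\pm1}$, and carries a residuated lattice
$\alg F_{\alg A}$ with the operations of $\alg A$. We put
$\Phi(\alg A)=(\alg F_{\alg A},\sigma)$.

\begin{lemma}\label{upper}
If $\alg A$ is perfect, then $\Phi(\alg A)\in\CA$.
\end{lemma}

\begin{proof}
Only cancellation is in question. For $a,b\in F_{\alg A}$ we have
$a^\sim\leq b$ and $b^-\leq a$, so~\eqref{luk} and~\eqref{negprod} give
$$
b=a^\sim\vee b=a^\sim\rd(ab)^\sim,\qquad a=b^-\vee a=(ab)^-\ld b^- .
$$
Thus either factor is determined by $ab$ and the other factor.
\end{proof}

So $\Phi$ is a functor into $\CA$, acting on arrows by restriction. The next
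lemma says that it is full and faithful.

\begin{lemma}\label{extension}
Let $\alg A$ and $\alg B$ be perfect. Every homomorphism
$f\colon\Phi(\alg A)\to\Phi(\alg B)$ extends uniquely to a homomorphism
$\alg A\to\alg B$. If $f$ is injective or surjective, then so is its
extension.
\end{lemma}

\begin{proof}
Let $a,b$ range over $F_{\alg A}$. We have no choice but to put
$f(a^-)=f(a)^-$, and this extension retains injectivity and surjectivity.
Since $a^\sim=\sigma(a)^-$, we get
$$
f(a^\sim)=\sigma(f(a))^-=f(a)^\sim,\qquad f(a^{-\sim})=f(a)=f(a^-)^\sim .
$$
So $f$ preserves ${}^\sim$ on all of $A$, and hence also its inverse ${}^-$.
Products within the upper half are preserved by assumption, and products
within either lower half are $0$. Every other product has the form
$$
a\,b^\sim=(b\rd a)^\sim\qquad\text{or}\qquad b^-a=(a\ld b)^- ,
$$
and $f$ preserves the right-hand sides. The remaining operations are term
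definable.
\end{proof}

All that is missing is a perfect algebra with a prescribed upper half. We take
it from a semidirect product, as in Botur, Dvure\v{c}enskij~\cite{BD15} and
the proof of~\cite[Theorem~3]{BK}.

\begin{defin}\label{genkite}
Given $(\alg L,\lambda)\in\LGA$, let $\alg G$ be the semidirect product of
$\alg L$ by an infinite cyclic group $\langle z\rangle$, with
$z^{-1}xz=\lambda(x)$ for $x\in L$. Put $z^mx\leq z^ny$ if $m>n$, or if $m=n$
and $x\leq y$. The \emph{generalised kite} $\cl K(\alg L,\lambda)$ is
$\Gamma(\alg G,z)$.
\end{defin}

The order is translation invariant because $\lambda$ is an order
automorphism, and it stacks the lattices $z^mL$ in a chain. So $\alg G$ is
indeed an $\ell$-group. The universe of $\cl K(\alg L,\lambda)$ is
$L^-\cup zL^+$, with $zL^+$ below $L^-$.

\begin{remark}
For $a\in L^-$ and $x,y\in L^+$, the rule $az=z\lambda(a)$ gives
\begin{align*}
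a\odot zx&=z(\lambda(a)x\vee e), & zx\odot a&=z(xa\vee e), & zx\odot zy&=z,\\
a\ld zx&=z\lambda(a)^{-1}x, & zx\ld zy&=x^{-1}y\wedge e, & zx\ld a&=e,\\
zx\rd a&=zxa^{-1}, & zy\rd zx&=\lambda^{-1}(yx^{-1})\wedge e, & a\rd zx&=e.
\end{align*}
Erasing the letter $z$ recovers the algebra on $L^-\uplus L^+$
of\/~\cite[Definition~2]{BK}. We will not need these formulas.
\end{remark}

\begin{lemma}\label{model}
The algebra $\cl K(\alg L,\lambda)$ is perfect, and
$\Phi(\cl K(\alg L,\lambda))=(\alg L^-,\lambda|_{L^-})$.
\end{lemma}

\begin{proof}
The $\ell$-group homomorphism $z^mx\mapsto -m$ restricts to a homomorphism
onto $\Gamma(\mathbb Z,-1)\cong\alg 2$, whose fibres are $zL^+$ and $L^-$. On
$L^-$ the operations are those of $\alg L^-$, and $\sigma=\lambda$
by~\eqref{gammaneg}.
\end{proof}

\begin{theorem}\label{main}
Every perfect pseudo MV-algebra $\alg A$ is isomorphic to
$\cl K(\ell(\alg F_{\alg A}),\ell(\sigma))$. Moreover, $\cl K$ is an
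equivalence from $\LGA$ to the category of perfect pseudo MV-algebras. It
sends an arrow $f$ to the map given by $a\mapsto f(a)$ on $L^-$ and by
$zx\mapsto zf(x)$ on $zL^+$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{upper} and~\ref{model}, the two algebras have isomorphic images
under $\Phi$, so they are isomorphic by Lemma~\ref{extension}. By
Proposition~\ref{cones} and Lemma~\ref{extension}, restricting an arrow $f$ of
$\LGA$ to the negative cone and then extending it to the generalised kite is
functorial and bijective on hom-sets. The extension sends $zx=(x^{-1})^-$ to
$f(x^{-1})^-=zf(x)$.
\end{proof}

The equivalences of~\cite{DDT08} and~\cite{DL94} are restrictions of this one,
by the following.

\begin{cor}
$\cl K(\alg L,\lambda)$ is symmetric exactly when $\lambda=id$. It is an
MV-algebra exactly when, in addition, $\alg L$ is Abelian.
\end{cor}

\begin{proof}
Symmetry means $\sigma=id$, which is equivalent to $\lambda=id$ by uniqueness
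of extensions. If the product is commutative, then the algebra is symmetric,
and $\alg L$ is Abelian since $L^-$ generates it as a group. Conversely, if
$\alg L$ is Abelian and $\lambda=id$, then $\alg G$ is Abelian.
\end{proof}

\section{Kites and perfectly generated varieties}\label{sec:kites}

Let $\PMV$ be the variety generated by all perfect pseudo MV-algebras. By the
next lemma (cf.~\cite[Lemmas~3 and~4]{BK}), every member of $\Lambda^+(\PMV)$
is generated by perfect algebras. The least member is the variety $\BA$ of
Boolean algebras.

\begin{lemma}\label{siperfect}
Subdirectly irreducible members of\/ $\PMV$ are perfect.
\end{lemma}

\begin{proof}
Perfectness passes to subalgebras by restricting $h$, and to ultraproducts by
\L o\'s's Theorem. By J\'onsson's Lemma, it remains to consider a surjective
homomorphism $q\colon\alg A\to\alg B$ with $\alg A$ perfect and $\alg B$
nontrivial. Suppose $q(a)=q(x)$ with $a\in F_{\alg A}$ and $x\in J_{\alg A}$.
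Then $q(a^2)=q(x^2)=0$, and $(a^2)^-\leq a^2$ yields $1\leq0$ in $\alg B$,
which is impossible. So $h$ factors through $q$, and $\alg B$ is perfect with
halves $q(F_{\alg A})$ and $q(J_{\alg A})$.
\end{proof}

For $\cl V\in\Lambda^+(\PMV)$, let $\cl V^*$ consist of the isomorphic copies
of the algebras $\Phi(\alg A)$ with $\alg A\in\cl V$ perfect. By
Lemma~\ref{extension}, every perfect $\alg A$ satisfies
\begin{equation}\label{star}
\alg A\in\cl V\iff\Phi(\alg A)\in\cl V^* .
\end{equation}
The substitution used in the next proof comes from~\cite[Lemma~14]{BK}.

\begin{theorem}\label{transfer}
The map $\cl V\mapsto\cl V^*$ is an isomorphism
$\Lambda^+(\PMV)\to\Lambda(\CA)$.
\end{theorem}

\begin{proof}
Every member of $\CA$ is isomorphic to some $\Phi(\alg A)$, so
Lemma~\ref{extension} shows that $\cl V^*$ is closed under $H$ and $S$. If
$\Phi(\alg A)\cong\prod_{i\in I}\Phi(\alg A_i)$ with $I\neq\emptyset$, then
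the projections extend to homomorphisms $\alg A\to\alg A_i$ which jointly
separate points. The empty product is $\Phi(\alg 2)$. Hence $\cl V^*$ is a
variety. The map preserves and reflects inclusion, by~\eqref{star} and
Lemma~\ref{siperfect}.

Given $\cl U\in\Lambda(\CA)$, replace every variable $x$ by $x\vee x^-$ in the
identities of $\cl U$, and read $\sigma$ and $\sigma^{-1}$ as the two double
negations. The resulting identities define a subvariety $\cl V$ of $\PMV$.
By~\eqref{halves}, a perfect $\alg A$ lies in $\cl V$ if and only if
$\Phi(\alg A)\in\cl U$. So $\alg 2\in\cl V$ and $\cl V^*=\cl U$.
\end{proof}

In view of~\eqref{star}, a nonempty class of perfect algebras generates
$\cl V$ if and only if its image under $\Phi$ generates $\cl V^*$.

\begin{defin}
A \emph{kite} is an algebra $\cl K(\alg L^B,\lambda)$, where
$\lambda(x)=x\circ\beta$ for a permutation $\beta$ of the set $B$. For
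$n\in\mathbb N$, we write $\cl K_n(\alg L)$ for the kite with
$B=\mathbb Z/n\mathbb Z$ and $\beta(i)=i+1$.
\end{defin}

For $\alg M\in\Can$, let $\alg M^{(n)}\in\CA$ be the power
$\alg M^{\mathbb Z/n\mathbb Z}$ with the shift $\sigma(x)(i)=x(i+1)$. Thus
$\Phi(\cl K_n(\alg L))=(\alg L^-)^{(n)}$. The \emph{dimension} of
$(\alg M,\sigma)\in\CA$ is the order $d$ of $\sigma$, with $d=0$ for infinite
order. So $\sigma^n=id$ if and only if $d\mid n$.

\begin{defin}
For $\cl W\in\Lambda(\Can)$ and $n\in\mathbb N$, the variety
$\Delta(\cl W,n)\in\Lambda^+(\PMV)$ is given by
$$
\Delta(\cl W,n)^*=\{(\alg M,\sigma)\in\CA:\alg M\in\cl W,\ \sigma^n=id\}.
$$
For $\cl V\in\Lambda^+(\PMV)$, we put
$p_{\cl V}(n)=\{\alg M\in\Can:\alg M^{(n)}\in\cl V^*\}$.
\end{defin}

The variety $\Delta(\cl W,n)$ is the one of~\cite[Definition~8]{BK}, as the
two have the same perfect members. The embedding in part~(1) below is taken
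from the proof of~\cite[Theorem~8]{BK}.

\begin{lemma}\label{delta}
Let $\cl V\in\Lambda^+(\PMV)$, $\cl W\in\Lambda(\Can)$ and $n\in\mathbb N$.
\begin{enumerate}
\item $\Delta(\cl W,n)$ is generated by the kites $\cl K_n(\alg L)$ with
$\alg L^-\in\cl W$.
\item $p_{\cl V}(n)$ is a variety, and $\Delta(\cl W,n)\subseteq\cl V$ if and
only if $\cl W\subseteq p_{\cl V}(n)$.
\item $\cl V$ is generated by kites if and only if
$\cl V=\bigvee_{m\in\mathbb N}\Delta(p_{\cl V}(m),m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alg M\in\cl W$, then $\alg M^{(n)}\in\Delta(\cl W,n)^*$. If
$\sigma^n=id$, then $x\mapsto(\sigma^i(x))_{i\in\mathbb Z/n\mathbb Z}$ embeds
$(\alg M,\sigma)$ in $\alg M^{(n)}$. This proves~(1). The construction
$\alg M\mapsto\alg M^{(n)}$ preserves surjections, embeddings and products, so
$p_{\cl V}(n)$ is a variety, and the rest of~(2) follows from~(1).

The join in~(3) is generated by kites and contained in $\cl V$, by~(1)
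and~(2). It suffices to show that it contains every kite
$\alg A=\cl K(\alg L^B,\lambda)$ from $\cl V$. Splitting $B$ into orbits
writes $\Phi(\alg A)$ as a product of algebras $(\alg L^-)^{(m)}$, for various
$m$. Each factor is a homomorphic image of $\Phi(\alg A)$, so it lies in
$\cl V^*$, and hence in $\Delta(p_{\cl V}(m),m)^*$.
\end{proof}

According to~\cite[Theorem~8]{BK}, every variety generated by kites is a
single $\Delta(\cl W,n)$. The next example shows that the join cannot be
dispensed with.

\begin{example}\label{counter}
\upshape
Let $\cl V$ be generated by $\cl K_2(\mathbb Z)$ and $\cl K_3(\mathbb Z)$.
Since $\sigma^2=id$ in the first and $\sigma^3=id$ in the second, $\cl V$
satisfies
$$
(\sigma^2(x)\ld x)\vee(\sigma^3(x)\ld x)=1 .
$$
In the upper half of $\cl K_6(\mathbb Z)$, take $x=(-1,0,0,0,0,0)$. Both
joinands have $-1$ in coordinate $0$, so the identity fails and
$\cl K_6(\mathbb Z)\notin\cl V$. But $\cl V=\Delta(\cl W,n)$ would force
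$\mathbb Z^-\in\cl W$, $2\mid n$ and $3\mid n$, and therefore
$\cl K_6(\mathbb Z)\in\cl V$.
\end{example}

The error enters in the proof of~\cite[Lemma~18]{BK}. There a variety of
dimension $n$ generated by kites is taken to be generated by its members of
the form $\cl K_n(\alg L)$, which fails in Example~\ref{counter}, where $n=6$.

\section{Varieties generated by kites}\label{sec:varieties}

By Lemma~\ref{delta}, a variety $\cl V$ generated by kites is determined by
the sequence $p_{\cl V}$. We now find out which sequences occur. Inequalities
between natural numbers refer to the usual order.

\begin{defin}
A \emph{profile} is a map $p\colon\mathbb N\to\Lambda(\Can)$ such that
\begin{itemize}
\item[(P1)] $p(n)\subseteq p(m)$ whenever $m\mid n$,
\item[(P2)] $\bigcap_{N\geq1}\bigvee_{n\geq N}p(n)\subseteq p(0)$.
\end{itemize}
For a profile $p$, we put $\cl V_p=\bigvee_{n\in\mathbb N}\Delta(p(n),n)$.
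\end{defin}

Note that (P1) turns (P2) into an equality, and that a pointwise intersection
of profiles is a profile. Condition (P2) expresses the approximation of
infinite-dimensional kites by finite-dimensional ones, an idea
from~\cite[Section~6]{DK14}.

\begin{lemma}\label{isprofile}
For every $\cl V\in\Lambda^+(\PMV)$, the map $p_{\cl V}$ is a profile.
\end{lemma}

\begin{proof}
If $m\mid n$, then $\Delta(\cl W,m)\subseteq\Delta(\cl W,n)$ for every
$\cl W$, so (P1) follows from Lemma~\ref{delta}(2).

For (P2), let $\varepsilon$ be an identity of $\cl V^*$. Since $\sigma$ is an
automorphism, we may assume that $\varepsilon$ is built by residuated lattice
operations from terms $\sigma^j(x_i)$ with $|j|\leq r$. Replace these terms by
distinct variables, and call the result $\varepsilon^\circ$. In
$\alg M^{(n)}$, coordinate $k$ of $\sigma^j(x_i)$ is $x_i(k+j)$. If $n=0$ or
$n>2r$, then for each $k$ these values can be chosen independently, so
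$$
\alg M^{(n)}\models\varepsilon\iff\alg M\models\varepsilon^\circ .
$$
Therefore $\varepsilon^\circ$ holds in $\bigvee_{n>2r}p_{\cl V}(n)$, and so
$\alg M^{(0)}\models\varepsilon$ for every $\alg M$ in the left-hand side
of~(P2). As $\varepsilon$ was arbitrary, $\alg M^{(0)}\in\cl V^*$ for all such
$\alg M$.
\end{proof}

\begin{lemma}\label{members}
Let $p$ be a profile, and let $(\alg M,\sigma)\in\CA$ be subdirectly
irreducible of dimension $d$. Then $(\alg M,\sigma)\in\cl V_p^*$ if and only
if\/ $\alg M\in p(d)$.
\end{lemma}

\begin{proof}
If $\alg M\in p(d)$, then $(\alg M,\sigma)\in\Delta(p(d),d)^*\subseteq\cl
V_p^*$. For the converse, observe that $p(0)\subseteq p(N)$ for every
$N\geq1$, so
$$
\cl V_p^*\subseteq
\Delta\Bigl(\bigvee_{n\geq N}p(n),\,0\Bigr)^*\vee
\bigvee_{0<n<N}\Delta(p(n),n)^* .
$$
If $(\alg M,\sigma)$ lies in some $\Delta(p(n),n)^*$, then $d\mid n$ and
$\alg M\in p(n)\subseteq p(d)$. Otherwise, J\'onsson's Lemma puts it in the
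first joinand for every $N$, and (P2) gives $\alg M\in p(0)\subseteq p(d)$.
\end{proof}

\begin{theorem}\label{complete}
The set\/ $\mathbb K$ of varieties generated by kites is a complete sublattice
of $\Lambda^+(\PMV)$, with bottom $\BA$ and top $\PMV$.
\end{theorem}

\begin{proof}
The algebra $\alg 2$ is a kite and $\PMV=\Delta(\Can,0)$, so $\mathbb K$
contains both bounds. Closure under joins is obvious. By Lemmas~\ref{delta}
and~\ref{isprofile}, the members of $\mathbb K$ are the varieties $\cl V_p$.
If $p$ is the pointwise intersection of profiles $p_i$, then
Lemma~\ref{members} shows that $\cl V_p^*$ and $\bigcap_i\cl V_{p_i}^*$ have
the same subdirectly irreducible members. Hence
$\bigcap_i\cl V_{p_i}=\cl V_p\in\mathbb K$.
\end{proof}

To see that distinct profiles give distinct varieties, we need one more fact.

\begin{lemma}\label{shiftsi}
If\/ $\alg M\in\Can$ is subdirectly irreducible, then $\alg M^{(n)}$ is
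subdirectly irreducible of dimension $n$.
\end{lemma}

\begin{proof}
The dimension is $n$ because $\alg M$ is nontrivial. Let $\iota(a)$ have $a$
in coordinate $0$ and $1$ elsewhere; $\iota$ is an embedding of residuated
lattices. A nontrivial congruence $\theta$ of $\alg M^{(n)}$ contains a pair
$(u,v)$ with $u\not\leq v$, so it identifies $x=u\ld v\neq1$ with $1$. After
shifting, we may assume $x(0)\neq1$. Then
$\iota(x(0))=\iota(x(0))\vee x$ is also congruent to $1$. So
$\iota^{-1}(\theta)$ is nontrivial, and contains the least nontrivial
congruence $\mu$ of $\alg M$. Thus every such $\theta$ contains $\iota(\mu)$.
\end{proof}

\begin{theorem}\label{lattice}
The maps $p\mapsto\cl V_p$ and $\cl V\mapsto p_{\cl V}$ are mutually inverse
isomorphisms between the profiles, ordered pointwise, and\/ $\mathbb K$. All
meets and finite joins of profiles are pointwise.
\end{theorem}

\begin{proof}
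Both maps are monotone, and $\cl V_{p_{\cl V}}=\cl V$ for $\cl V\in\mathbb K$
by Lemma~\ref{delta}(3). Let $\cl V=\cl V_p$. Then
$p(n)\subseteq p_{\cl V}(n)$ by Lemma~\ref{delta}(2). If
$\alg M\in p_{\cl V}(n)$ is subdirectly irreducible, then
Lemmas~\ref{shiftsi} and~\ref{members} give
$\alg M^{\mathbb Z/n\mathbb Z}\in p(n)$, so $\alg M\in p(n)$. Hence
$p_{\cl V}=p$.

Meets were dealt with above. By Lemma~\ref{shiftsi} and J\'onsson's Lemma,
each subdirectly irreducible member of $p_{\cl V\vee\cl V'}(n)$ lies in
$p_{\cl V}(n)$ or in $p_{\cl V'}(n)$, so finite joins are pointwise too.
\end{proof}

By Proposition~\ref{cones}, profiles may equally be taken to have values in
$\Lambda(\LG)$. Finally, we compare $\mathbb K$ with the ordinal sum proposed
for it in~\cite[Theorem~10]{BK}.

\begin{cor}
The poset of the varieties $\Delta(\cl W,n)$ is isomorphic to
$\alg 1\oplus(\Lambda^+(\LG)\times\mathbb D)$. The lattice $\mathbb K$ is not.
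\end{cor}

\begin{proof}
We have $\Delta(\cl W,n)=\BA$ exactly when $\cl W$ is trivial. For nontrivial
$\cl W$, the algebras $\alg M^{(n)}$ with $\alg M\in\cl W$ show that
$\Delta(\cl W,n)\subseteq\Delta(\cl W',n')$ if and only if
$\cl W\subseteq\cl W'$ and $n\mid n'$. This proves the first claim.

The top of the ordinal sum is the join of the two smaller elements $(\LG,1)$
and $(\mathsf{Ab},0)$, where $\mathsf{Ab}$ is the variety of Abelian
$\ell$-groups. Suppose, on the other hand, that $\PMV=\cl V\vee\cl V'$ in
$\mathbb K$. Then $\Can=p_{\cl V}(0)\vee p_{\cl V'}(0)$. By
Holland~\cite{Hol76}, there is a largest proper variety of $\ell$-groups, so
one of the joinands, say the first, is $\Can$. Hence
$\cl V\supseteq\Delta(\Can,0)=\PMV$, and the top of $\mathbb K$ is join
irreducible.
\end{proof}

\section{Perspectives}

Every $\cl V\in\Lambda^+(\PMV)$ has a profile, and $\cl V_{p_{\cl V}}$ is the
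largest subvariety of $\cl V$ generated by kites. It would be interesting to
describe all the varieties with a given profile. The first case to consider is
that of the varieties whose only kite is $\alg 2$, an example of which appears
in~\cite[Lemma~20]{BK}. Theorem~\ref{transfer} makes this a question about
negative cones and their automorphisms alone.

\end{document}
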